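# A short proof of Zhang's interior estimate and rigidity theorem for $k$-Hessian equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** R. Zhang proved a domain-independent Pogorelov estimate for semiconvex solutions of $\sigma_k(D^2u)=f(x,u,Du)$, together with a rigidity theorem for entire solutions. We give a short proof of both by working with $\Delta u$ in place of the largest eigenvalue. The required Jacobi inequality follows from one classical identity, differentiated twice, and the Cauchy–Schwarz inequality.

## 1. Results and earlier work

Throughout, $2\le k\le n$ and $A\ge0$. Let $\sigma_j$ be the $j$-th elementary symmetric polynomial and
$$\Gamma_k=\{\lambda\in\mathbb R^n:\sigma_1(\lambda)>0,\dots,\sigma_k(\lambda)>0\}.$$
A function is *admissible* if the eigenvalues of its Hessian lie in $\Gamma_k$.

**Theorem A.** Let $\Omega\subset\mathbb R^n$ be a bounded domain. Let $u\in C^4(\Omega)\cap C(\overline\Omega)$ be an admissible solution of
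$$\sigma_k(D^2u)=f(x,u,Du)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,$$
with $D^2u\ge-AI$ and $|u|+|Du|\le M$. Suppose that $f\in C^2$ satisfies $f\ge f_0>0$ and $|f|+|Df|+|D^2f|\le\Lambda$ at the points $(x,u(x),Du(x))$. Then
$$(-u)^\beta\Delta u\le C(1+A),$$
where $\beta$ and $C$ depend only on $n,k,f_0,\Lambda,M$, and not on $\Omega$.

**Theorem B.** Let $u$ be an admissible solution of $\sigma_k(D^2u)=1$ in $\mathbb R^n$ with $D^2u\ge-AI$. If $u(x)\ge c_1|x|^2-c_2$ for large $|x|$, with $c_1>0$, then $u$ is a quadratic polynomial.

These are Theorems 1.1 and 1.2 of Zhang [Z], stated there for $2<k<n$. In [Z] the semiconvexity constant $A$ is fixed, and the dependence on it is left implicit.

**Earlier work.** Chou–Wang [CW] proved the Pogorelov estimate for $f=f(x,u)$. Li–Ren–Wang [LRW] allowed dependence on $Du$ for $(k+1)$-convex solutions.

Zhang's proof rests on a concavity inequality for the largest eigenvalue [Z, Lemma 1.1]. Its proof uses an iterated Huisken–Sinestrari estimate, orthogonal decompositions and several pages of asymptotic estimates. Lu–Tsai [LuT, Lemma 3.1] reproved a special case. Versions for sums and quotients of Hessian operators appear in [DXZ, DZ].

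For $2k>n$, Yan [Yan] and Yang [Yang] proved inequalities of this kind without semiconvexity. Yan uses Gårding-root coordinates, and Yang uses fractional-linear transformations together with Zhang's inequality.

Theorem B is now known without semiconvexity, by B. Wang [W] for $2k>n$ and by Hu–Jiao [HJ] for all $k$. The latter proof combines a distance-function barrier with the gradient and Hessian estimates of [CW]. It concerns a constant right-hand side and does not give Theorem A.

**What is new.** The contribution here is a short proof, valid for all $k$ and $n$, of the following inequality. Write $a^{ij}=\partial\sigma_k(D^2u)/\partial u_{ij}$.

**Theorem C (trace Jacobi inequality).** There is $C_0=C_0(n,k)$ with the following property. Let $u\in C^4$ be admissible, and put $g=\sigma_k(D^2u)$, $b=\log\Delta u$ and $\delta=1/(k+2)$. At every point where $D^2u\ge-AI$ and $\Delta u\ge C_0(A+g^{1/k})$,
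$$a^{ij}b_{ij}\ \ge\ \delta\,a^{ij}b_ib_j+\frac{\Delta g-2|Dg|^2/g}{\Delta u}.$$

For $k=2$, trace Jacobi inequalities are due to Qiu [Q] and Shankar–Yuan [SY]; see also [CJTZ]. To my knowledge, Theorem C is new for general $k$.

Theorems A and B follow from Theorem C by the usual Pogorelov argument. The test function is smooth, so there is no perturbation of eigenvalues, and we never need to order them or estimate their products. The only inputs are the classical facts in Section 2 and, for Theorem B, standard elliptic regularity including the Evans–Krylov theorem.

Zhang's Lemma 1.1 is not needed. Since it has other uses, an optional appendix gives a short proof of it too.

## 2. Classical facts

Write $F=\sigma_k(\lambda)$, and let $F_i,F_{ij},F_{ijl}$ be its partial derivatives. Let $(\lambda|i)$ be $\lambda$ with the entry $\lambda_i$ deleted. In Sections 2 and 3 and in the appendix, $c$ and $C$ are positive constants depending only on $n,k$.

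**(F1)** [G; CNS, §1]. The cone $\Gamma_k$ is convex and is a connected component of $\{\sigma_k>0\}$. The function $\sigma_k^{1/k}$ is concave on it. If $\lambda\in\Gamma_k$, then $(\lambda|i)\in\Gamma_{k-1}$. In particular, $F_i>0$, $F_{ij}>0$ and $F_{ijl}\ge0$ for distinct indices.

**(F2)** The following polynomial identities hold:
$$\sum_i F_i=(n-k+1)\sigma_{k-1},\qquad \sum_i\lambda_iF_i=kF,$$
$$\sum_i\lambda_i^2F_i=\sigma_1\sigma_k-(k+1)\sigma_{k+1},\qquad F_i-F_j=(\lambda_j-\lambda_i)F_{ij}.$$

**(F3)** On $\Gamma_k$, the Newton–Maclaurin inequalities and (F2) give
$$\sum_iF_i\ge cF^{(k-1)/k},\qquad \Big(\sum_iF_i\Big)^{k-1}\ge c\,\sigma_1F^{k-2},\qquad \sum_i\lambda_i^2F_i\ge\frac kn\,\sigma_1F.$$

We also apply these facts to $\sigma_{k-1}$ in $n-1$ variables. For $k=2$, the instances we use are immediate.

## 3. The algebraic inequality

Fix $\lambda\in\Gamma_k$ with all $\lambda_i\ge-A$, and fix any index $m$. **In this section all sums run over $i\ne m$.** Put
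$$\mu=(\lambda|m),\qquad S=F_m=\sigma_{k-1}(\mu),\qquad H=2nA+F^{1/k}.$$
Given $\xi\in\mathbb R^n$, primes denote derivatives at $s=0$ along the line $\lambda+s\xi$. Define
$$Q_m(\xi)=-F''+\frac{2F'^2}{F}+2\sum F_{mi}\,\xi_i^2 .$$

**Proposition 1.** For every $\xi\in\mathbb R^n$,
$$F_m\,\sigma_1(\xi)^2\le\Big(\frac{k+1}{k+2}\,\sigma_1(\lambda)+CH\Big)Q_m(\xi).$$

*Proof.* **Step 1: an identity.** Consider the positive functions
$$t=\frac{F}{S},\qquad \tau_i=\frac{S}{F_{mi}}\quad(i\neq m).$$
Since $\sigma_k(\lambda-se_m)=F-sS$, (F1) shows that $\lambda-se_m\in\Gamma_k$ exactly when $s<t$. So $t$ is the distance to the boundary of the convex set $\Gamma_k$ in the direction $-e_m$, and is therefore concave.

The same observation shows that increasing any entry preserves $\Gamma_k$, so $t$ is nondecreasing in each variable. Applying this argument to $\mu\in\Gamma_{k-1}$ shows that each $\tau_i$ is also concave and nondecreasing in each variable.

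By (F2) for $\mu$,
$$\sum\lambda_i^2F_{mi}=\sigma_1(\mu)S-k\sigma_k(\mu),\qquad\text{where }\ \sigma_k(\mu)=F-\lambda_mS.$$
Dividing by $S$ gives
$$\sigma_1+(k-1)\lambda_m=kt+\sum\frac{\lambda_i^2}{\tau_i}, \tag{1}$$
or equivalently
$$\sigma_1=t+\frac1k\sum\Big(\frac{\lambda_i^2}{\tau_i}+(k-1)\lambda_i\Big). \tag{2}$$
This is the Marcus–Lopes recursion [ML], which also underlies the estimates in [HS, Z]. Since $\sigma_1(\mu)>0$, it gives $0<t<\sigma_1$. From (F2) we also have
$$\frac{F_i}{S}=1+\frac{\lambda_m-\lambda_i}{\tau_i}. \tag{3}$$

**Step 2: differentiate the identity.** Put $\zeta_i=\xi_i-\lambda_i\tau_i'/\tau_i$. Then
$$\Big(\frac{\lambda_i^2}{\tau_i}\Big)'=\frac{\lambda_i(\zeta_i+\xi_i)}{\tau_i},\qquad \Big(\frac{\lambda_i^2}{\tau_i}\Big)''=\frac{2\zeta_i^2}{\tau_i}-\frac{\lambda_i^2\tau_i''}{\tau_i^2}\ge\frac{2\zeta_i^2}{\tau_i}.$$
Differentiating (2) once and twice therefore gives
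$$\sigma_1(\xi)=t'+\frac1k\sum\frac{\lambda_i\zeta_i+(\lambda_i+(k-1)\tau_i)\xi_i}{\tau_i},\qquad -t''\ge\frac2k\sum\frac{\zeta_i^2}{\tau_i}. \tag{4}$$

Let $x=t'/t$ and $y=S'/S$. Concavity of $S^{1/(k-1)}$ says that $-(\log S)''\ge y^2/(k-1)$. Since $F=tS$,
$$-(\log F)''+\big((\log F)'\big)^2\ge-\frac{t''}t+x^2+\frac{y^2}{k-1}+(x+y)^2\ge-\frac{t''}t+\frac{k+1}k\,x^2 .$$
Multiplying by $t$, we obtain
$$\frac1S\Big(-F''+\frac{2F'^2}F\Big)\ge-t''+\frac{k+1}k\,\frac{t'^2}t. \tag{5}$$
With (4), this yields
$$\frac{Q_m}S\ge\frac{k+1}k\,\frac{t'^2}t+\frac2k\sum\frac{\zeta_i^2}{\tau_i}+2\sum\frac{\xi_i^2}{\tau_i}. \tag{6}$$

**Step 3: use semiconvexity.** We claim that one of the following holds:

- **(a)** $\tau_i-\lambda_i\le2H$ for all $i\ne m$;
- **(b)** $\tau_i\ge H$ for all $i\ne m$, and $t+|\lambda_m|\le CH$.

Let $\lambda_j$ be the smallest entry of $\mu$. For $i\ne j,m$, (F2) gives
$$\tau_i-\tau_j=(\lambda_i-\lambda_j)\frac{SF_{mij}}{F_{mi}F_{mj}}.$$
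The fraction is nonnegative, and it is at most $1$ because $\partial\tau_j/\partial\lambda_i\ge0$. Hence $\tau_j\le\tau_i\le\tau_j+\lambda_i+A$ for all $i\ne m$. If $\tau_j\le H$, then (a) holds.

Otherwise every $\tau_i\ge H$. Then (F3) for $\mu$ gives
$$n/H\ge\sum1/\tau_i\ge cS^{-1/(k-1)}.$$
Thus $S\ge cH^{k-1}$ and $t=F/S\le CH$. By Euler's identity, (3) and $H\ge2nA$,
$$kt\ge\lambda_m-A\sum\frac{F_i}S\ge\lambda_m-nA\Big(1+\frac{\lambda_m+A}H\Big)\ge\frac{\lambda_m-(2n+1)A}2 .$$
So $-A\le\lambda_m\le CH$, and (b) holds.

**Step 4: Cauchy–Schwarz.** In case (a), (4) and (6) give $\sigma_1(\xi)^2\le D\,Q_m/S$, where
$$\begin{aligned}
D&=\frac k{k+1}\,t+\frac1{2k}\sum\frac{\lambda_i^2}{\tau_i}+\frac1{2k^2}\sum\frac{(\lambda_i+(k-1)\tau_i)^2}{\tau_i}\\
&=\frac k{k+1}\,t+\frac{k+1}{2k}\,(\sigma_1-t)+\frac{(k-1)^2}{2k^2}\sum(\tau_i-\lambda_i).
\end{aligned}$$
The second line follows by expanding the square and using (2). Both $\frac k{k+1}$ and $\frac{k+1}{2k}$ are at most $\frac{k+1}{k+2}$, and $0<t<\sigma_1$. Hence $D\le\frac{k+1}{k+2}\sigma_1+nH$.

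In case (b), (3) and the concavity of $\log F$ give
$$\sigma_1(\xi)=\frac{F'}S+\sum\frac{\lambda_i-\lambda_m}{\tau_i}\,\xi_i,\qquad \frac{Q_m}S\ge\frac1t\Big(\frac{F'}S\Big)^2+2\sum\frac{\xi_i^2}{\tau_i}.$$
So $\sigma_1(\xi)^2\le D\,Q_m/S$, where now
$$D=t+\frac12\sum\frac{(\lambda_i-\lambda_m)^2}{\tau_i}\le t+\frac34\sum\frac{\lambda_i^2}{\tau_i}+\frac{3n\lambda_m^2}{2H}\le\frac34\,\sigma_1+CH$$
by (1). Since $\frac34\le\frac{k+1}{k+2}$, the proof is complete. ∎

## 4. Proofs of the theorems

At the point under consideration we rotate coordinates so that $D^2u=\operatorname{diag}(\lambda)$. Then $a^{ij}$ is diagonal with entries $F_i$. Also $|D^2u|\le\Delta u$, because $\sigma_2>0$.

### Proof of Theorem C

Put $\xi^m=(u_{11m},\dots,u_{nnm})$, so that $\sigma_1(\xi^m)=(\Delta u)_m$. Since $g$ is the sum of the principal $k\times k$ minors of $D^2u$,
$$g_m=\sum_iF_iu_{iim},\qquad g_{mm}=\sum_iF_iu_{iimm}+\sum_{p\ne q}F_{pq}\big(u_{ppm}u_{qqm}-u_{pqm}^2\big).$$
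Keeping only the terms with $m\in\{p,q\}$ and relabelling, we have
$$\sum_m\sum_{p\ne q}F_{pq}u_{pqm}^2\ge2\sum_m\sum_{i\ne m}F_{mi}u_{iim}^2 .$$
Therefore
$$\sum_iF_i(\Delta u)_{ii}\ge\Delta g-\frac{2|Dg|^2}g+\sum_mQ_m(\xi^m).$$
If $C_0$ is large, the factor in Proposition 1 is at most $\frac{k+2}{k+3}\Delta u$. Hence
$$Q_m(\xi^m)\ge(1+\delta)F_m\frac{(\Delta u)_m^2}{\Delta u}.$$
Divide by $\Delta u$ and use $b_{ii}=(\Delta u)_{ii}/\Delta u-b_i^2$. ∎

### Proof of Theorem A

Since $\Delta u>0$, we have $u<0$ in $\Omega$. For small $\varepsilon>0$, put $w=-u-\varepsilon$. On $\{w>0\}\Subset\Omega$, the function
$$\Phi=b+\beta\log w+\frac L2|Du|^2$$
attains its maximum at an interior point $x_0$. The constants $L>0$ and $\beta\ge1$ are chosen below.

It suffices to prove $w\Delta u\le C(1+A)$ at $x_0$. Indeed, this gives $w^\beta\Delta u\le e^{\Phi(x_0)}\le C(1+A)$ on $\{w>0\}$, and we let $\varepsilon\to0$. We may therefore assume that $\Delta u\ge1+C_0(A+\Lambda^{1/k})$ at $x_0$.

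Let $\mathcal L=a^{ij}\partial_{ij}-f_{p_i}\partial_i$. For $g=f(x,u,Du)$, the chain rule gives at $x_0$
$$|Dg|\le C\Delta u,\qquad \Delta g\ge f_{p_i}(\Delta u)_i-C(\Delta u)^2.$$
Moreover, $\mathcal Lu_l=f_{x_l}+f_uu_l$ and $\mathcal Lu=kg-f_{p_i}u_i$ are bounded. Using Theorem C, we find $C_1=C_1(n,k,f_0,\Lambda,M)$ such that
$$\begin{aligned}
\mathcal Lb&\ge\delta\sum_iF_ib_i^2-C_1\Delta u,\\
\mathcal L\big(\tfrac12|Du|^2\big)&\ge\sum_iF_i\lambda_i^2-C_1,\\
\mathcal L\log w&\ge-\frac{C_1}w-\sum_iF_i\frac{w_i^2}{w^2}.
\end{aligned}$$
The equation $\Phi_i=0$ gives
$$\beta\frac{w_i^2}{w^2}=\frac{(b_i+Lu_i\lambda_i)^2}\beta\le\frac2\beta\,b_i^2+\frac{2L^2M^2}\beta\,\lambda_i^2 .$$
Consequently,
$$0\ge\mathcal L\Phi\ge\Big(\delta-\frac2\beta\Big)\sum_iF_ib_i^2+\Big(L-\frac{2L^2M^2}\beta\Big)\sum_iF_i\lambda_i^2-C_1\Big(\Delta u+L+\frac\beta w\Big).$$
Choose
$$L=\frac{2n(C_1+1)}{kf_0},\qquad \beta=\max\{2/\delta,\ 4LM^2\}.$$
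By (F3), $\frac L2\sum_iF_i\lambda_i^2\ge(C_1+1)\Delta u$. Hence $\Delta u\le C_1(L+\beta/w)$, and so $w\Delta u\le C_1(LM+\beta)$ at $x_0$. ∎

*Remark on regularity.* As in [Z], we differentiated the equation twice. If $u$ is only $C^2$ in $\Omega$, linear elliptic theory gives $u\in C^3\cap W^{4,p}_{\rm loc}$ for all $p<\infty$. The same proof then applies with Bony's maximum principle [B]. In Theorem B, the same theory shows that $C^2$ solutions are smooth.

### Proof of Theorem B

After enlarging $c_2$, the growth condition holds on all of $\mathbb R^n$. For large $R$, put
$$v(x)=R^{-2}u(Rx),\qquad w=1-v.$$
Then $\sigma_k(D^2v)=1$, $D^2v\ge-AI$ and $w\le2-c_1|x|^2$. In particular, $|x|^2\le2/c_1$ on $\{w>0\}$. The constants below do not depend on $R$.

Let $b=\log\Delta v$ and $\beta=\max\{2/\delta,8/c_1\}$. Consider a maximum point of
$$\Phi=b+\beta\log w+\tfrac12|x|^2$$
in $\{w>0\}$. At this point $\beta w_i^2/w^2\le\frac2\beta(b_i^2+x_i^2)$. Either $\Delta v\le C_0(A+1)$ there, or Theorem C gives
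$$0\ge a^{ij}\Phi_{ij}\ge\Big(\delta-\frac2\beta\Big)\sum_iF_ib_i^2+\Big(1-\frac{4}{c_1\beta}\Big)\sum_iF_i-\frac{\beta k}w\ge\frac12\sum_iF_i-\frac{\beta k}w .$$
In the second case, (F3) gives $w^{k-1}\Delta v\le C$. Since $\beta\ge k-1$ and $w\le2$, the maximum of $\Phi$ is bounded in both cases. Thus $w^\beta\Delta v\le C$ on $\{w>0\}$.

Fix $y\in\mathbb R^n$, evaluate at $x=y/R$, and let $R\to\infty$. Since $w(y/R)\to1$, we obtain $|D^2u(y)|\le\Delta u(y)\le C$.

The eigenvalues of $D^2u$ therefore stay in a compact subset of $\Gamma_k$. So the concave equation $\sigma_k^{1/k}(D^2u)=1$ is uniformly elliptic. The Evans–Krylov estimate [GT, Theorem 17.14] gives $\gamma\in(0,1)$ such that
$$[D^2u]_{C^\gamma(B_R)}\le CR^{-\gamma}\sup_{B_{2R}}|D^2u|\le CR^{-\gamma}.$$
Letting $R\to\infty$ shows that $D^2u$ is constant. ∎

## Appendix. Zhang's concavity inequality

This appendix is not used above. With $A+1$ in place of $A$, the following statement is [Z, Lemma 1.1], with $K=3$.

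**Proposition 2.** Let $\delta_0=\frac1{k^2(k+1)}$. There is $C(n,k)$ such that, if $\lambda\in\Gamma_k$, $\lambda_1\ge\dots\ge\lambda_n\ge-A$ and $\lambda_1\ge CH$, then for all $\xi$,
$$-F''+\frac{3F'^2}F+\frac2{\lambda_1+A}\sum_{i>1}F_i\xi_i^2\ge(1+\delta_0)\frac{F_1\xi_1^2}{\lambda_1}.$$

We need one more standard fact. For $\nu\in\Gamma_j$ in decreasing order,
$$\sigma_{j-1}(\nu|j)\ge c\,\sigma_{j-1}(\nu)\ge c\,\nu_1\cdots\nu_{j-1}. \tag{7}$$
The first inequality is due to Lin–Trudinger [LiT]. The second follows by iterating $\sigma_{j-1}(\nu)\ge\nu_1\sigma_{j-2}(\nu|1)$.

*Proof.* We use the notation of Section 3 with $m=1$, so unlabelled sums run over $i>1$. The left side is nonnegative. If the statement fails, homogeneity therefore gives a sequence of counterexamples with $\lambda_1=\xi_1=1$ and $H\to0$.

Define the following functions of $\mu$:
$$q=t-\lambda_1=\frac{\sigma_k(\mu)}S,\qquad r=\frac{\sigma_{k+1}(\mu)}S,\qquad d_i=\frac1S\,\frac{\partial\sigma_{k+1}(\mu)}{\partial\lambda_i}.$$
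By Step 1, the form $B=-D^2q$ is positive semidefinite, and $q_i=\partial q/\partial\lambda_i=F_i/S-t/\tau_i$ lies in $[0,F_i/S]$. By (5),
$$\frac1t\Big(\frac{F'}S\Big)^2+\frac{k+1}k\,\frac{t'^2}t+B(\xi,\xi)+2\sum\frac{F_i}S\,\xi_i^2\le1+\delta_0+o(1). \tag{8}$$

*The limit of $q$.* By (1), $\sum\lambda_i^2/\tau_i\le C$. Together with (3), this gives
$$\frac1{\tau_i}=\frac{1-\lambda_i^2}{\tau_i}+\frac{\lambda_i^2}{\tau_i}\le C\,\frac{F_i}S.$$
So $\sum\xi_i^2/\tau_i$ is bounded. Alternative (b) is impossible because $\lambda_1=1$. By (1) and (a),
$$0\le\sum\frac{(\tau_i-\lambda_i)^2}{\tau_i}=\sum(\tau_i-\lambda_i)-kq\le-kq+o(1).$$
We may thus assume that $q\to q_0\in[-1,0]$. By Cauchy–Schwarz,
$$X:=\frac{\sigma_k(\mu)'}S=\sum\frac{(\tau_i-\lambda_i)\xi_i}{\tau_i}$$
is bounded, and it tends to $0$ if $q_0=0$. Differentiating $F=\lambda_1S+\sigma_k(\mu)$ shows that $S'/S=F'/S-1-X$ is bounded.

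If $q_0=0$, then $q'=X-qS'/S\to0$. Hence $t\to1$ and $t'\to1$, contradicting (8). So $q_0<0$.

*The error terms.* By (7) and (F2),
$$c\lambda_k\sigma_{k-1}\le\lambda_kF_k\le\sum_{i=1}^n(\lambda_i+A)F_i=kF+(n-k+1)A\sigma_{k-1}.$$
So $\lambda_k\le CH\to0$ by (F3). Since $\lambda_k+\dots+\lambda_n>0$ by (F1), we have $|\lambda_i|\le n\lambda_k$ for $i\ge k$.

Any product of $k$ distinct entries of $\mu$ therefore has absolute value at most
$$C\lambda_2\cdots\lambda_{k-1}\lambda_k^2\le C\lambda_k^2F_{1k}\le CS,$$
by (7) and (1). Any product of $k+1$ distinct entries has absolute value at most $C\lambda_kS$. Hence $d_i$ is bounded, $\lambda_id_i\to0$ and $r\to0$. By (a), also $d_i^2\tau_i\to0$. With $v=(\lambda_i^2)_{i>1}$, it follows that
$$r'=\sum d_i\xi_i-r\frac{S'}S\to0,\qquad \partial_vr=\sum\lambda_i^2d_i-r\sum\frac{\lambda_i^2}{\tau_i}\to0 .$$

*The main term.* Expanding $S$ and $\sigma_k(\mu)$ in $\lambda_i$ gives $\lambda_i^2q_i=q^2-(q+\lambda_i)d_i$. Consequently,
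$$\sum\lambda_i^2q_i=kq^2-(k+1)r,\qquad \sum\lambda_i^3q_i=q^2\sum\lambda_i+o(1)\le(k-2)q^2+o(1).$$
Differentiating the first identity in a direction $\eta$ gives
$$2kq\,\partial_\eta q=2\sum\lambda_iq_i\eta_i-B(v,\eta)+(k+1)\partial_\eta r .$$
Taking $\eta=v$ yields
$$B(v,v)\le2(k-2)q^2-2k^2q^3+o(1).$$
Now take $\eta=\xi$, and put $E=B(\xi,\xi)+2\sum q_i\xi_i^2$. Cauchy–Schwarz gives
$$4k^2q^2q'^2\le\big(B(v,v)+2kq^2\big)E+o(1).$$
Since $q_0\ne0$, we conclude that
$$q'^2\le\Big(\frac{k-1}{k^2}+\frac{1-t}2\Big)E+o(1).$$
Finally, $t'-q'=\xi_1=1$, and $0<t<1$ eventually. Cauchy–Schwarz and (8) give
$$1\le\Big(\frac{kt}{k+1}+\frac{1-t}2+\frac{k-1}{k^2}\Big)(1+\delta_0)+o(1)\le1-\delta_0^2+o(1),$$
because $\frac k{k+1}+\frac{k-1}{k^2}=1-\delta_0$. This is a contradiction. ∎

## References

- [B] J.-M. Bony, *Principe du maximum dans les espaces de Sobolev*, C. R. Acad. Sci. Paris 265 (1967).
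- [CJTZ] R. Chen, H. Jian, X. Tu, X. Zhou, *Regularity for convex viscosity solutions of $\sigma_2$ equation*, arXiv:2605.30823.
- [CNS] L. Caffarelli, L. Nirenberg, J. Spruck, *The Dirichlet problem for nonlinear second order elliptic equations, III*, Acta Math. 155 (1985).
- [CW] K.-S. Chou, X.-J. Wang, *A variational theory of the Hessian equation*, Comm. Pure Appl. Math. 54 (2001).
- [DXZ] W. Dong, S. Xu, R. Zhang, *Pogorelov interior estimates for sum-of-Hessians equations*, arXiv:2603.15345.
- [DZ] W. Dong, R. Zhang, *Interior Hessian estimates for Hessian quotient equations*, arXiv:2608.19087.
- [G] L. Gårding, *An inequality for hyperbolic polynomials*, J. Math. Mech. 8 (1959).
- [GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
- [HJ] J. Hu, H. Jiao, *A Liouville theorem for the real $k$-Hessian equation with a one-sided growth condition*, arXiv:2610.35565.
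- [HS] G. Huisken, C. Sinestrari, *Convexity estimates for mean curvature flow and singularities of mean convex surfaces*, Acta Math. 183 (1999).
- [LiT] M. Lin, N. S. Trudinger, *On some inequalities for elementary symmetric functions*, Bull. Austral. Math. Soc. 50 (1994).
- [LRW] M. Li, C. Ren, Z. Wang, *An interior estimate for convex solutions and a rigidity theorem*, J. Funct. Anal. 270 (2016).
- [LuT] S. Lu, Y.-L. Tsai, *Pogorelov type interior $C^2$ estimate for Hessian quotient equation and its application*, arXiv:2505.10287.
- [ML] M. Marcus, L. Lopes, *Inequalities for symmetric functions and Hermitian matrices*, Canad. J. Math. 9 (1957).
- [Q] G. Qiu, *Interior Hessian estimates for $\sigma_2$ equations in dimension three*, Front. Math. 19 (2024).
- [SY] R. Shankar, Y. Yuan, *Hessian estimate for semiconvex solutions to the sigma-2 equation*, arXiv:1911.04246; *Rigidity for general semiconvex entire solutions to the sigma-2 equation*, arXiv:2108.00093.
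- [W] B. Wang, *A Liouville type rigidity result for entire solutions of the $k$-Hessian equation*, arXiv:2608.29392.
- [Yan] J. Yan, *Global curvature estimates for $\sigma_k$ curvature equations with $k\ge n/2$*, arXiv:2608.25665.
- [Yang] F. Yang, *Global curvature estimates for $k$-convex hypersurfaces*, arXiv:2609.15858.
- [Z] R. Zhang, *$C^2$ estimates for $k$-Hessian equations and a rigidity theorem*, arXiv:2408.10781.
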